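\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\exc}{exc}

\title[A short proof for nearly perfect matchings]{A short proof of the Kang--K\"uhn--Methuku--Osthus bound on nearly perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a $k$-uniform hypergraph with $N$ vertices, all of degree $D$, and with codegree at most $C$. Kang, K\"uhn, Methuku and Osthus proved that for $k\ge4$, under mild conditions on $N$, $D$ and $C$, some matching misses at most $N(D/C)^{-1/(k-1)-\eta}$ vertices, where $\eta>0$ has order $k^{-3}$. We give a short, self-contained proof of their theorem for their whole range of $\eta$. We keep their augmenting stars, but replace the nibble by a process that removes every vertex at rate exactly one. The leftover of this process is almost independent, and first and second moments suffice for the rest of the proof.

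The argument also reaches the endpoint of the range of $\eta$, up to a constant factor, and needs no relation between $N$ and $D$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
R\"odl~\cite{Rodl} introduced the nibble in order to construct nearly complete partial Steiner systems. Frankl and R\"odl~\cite{FR} and Pippenger (see~\cite{PS}) turned it into a general principle: a regular uniform hypergraph whose codegree is small compared with its degree has a matching that covers almost every vertex. (The \emph{codegree} is the largest number of edges through two distinct vertices.) Kahn~\cite{Kahn} extended this principle to fractional matchings.

The quantitative question is how many vertices remain uncovered. Suppose that $k\ge4$ and that $H$ is $k$-uniform and $D$-regular, with $N$ vertices and codegree at most $C$. For $C=1$, Alon, Kim and Spencer~\cite{AKS} obtained the bound $O(ND^{-1/(k-1)})$. Kostochka and R\"odl~\cite{KR} treated larger $C$, and Vu~\cite{Vu} reached $N(D/C)^{-1/(k-1)}$ up to a polylogarithmic factor. The exponent $1/(k-1)$ is a natural barrier for the nibble, because a random vertex set of density $p$ induces degrees of about $p^{k-1}D$. Kang, K\"uhn, Methuku and Osthus passed this barrier. Throughout the paper, put
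\[
\eta_0:=\frac{k-3}{(k-1)(k^3-2k^2-k+4)}
\qquad\text{and}\qquad
\alpha:=\frac1{k-1}+\eta_0=\frac{k^2-k-1}{k^3-2k^2-k+4}.
\]

\begin{theorem}[Kang, K\"uhn, Methuku and Osthus {\cite[Theorem 1.4]{KKMO}}]\label{thm:kkmo}
Fix $k\ge4$, $\gamma,\mu\in(0,1)$ and $\eta\in(0,\eta_0)$. Suppose that $N$ is large in terms of these constants, that $D\ge\exp(\log^\mu N)$ and that $C\le D^{1-\gamma}$. Then every $N$-vertex $k$-uniform $D$-regular hypergraph of codegree at most $C$ has a matching that misses at most $N(D/C)^{-1/(k-1)-\eta}$ vertices.
\end{theorem}

Their proof uses a martingale inequality to follow the degrees and three further families of configurations through the nibble. It also passes twice to a subhypergraph of codegree one, by the method of~\cite{KR}. We know of no other proof. More recently, Gould and Kelly~\cite{GK} obtained stronger bounds in terms of the codegrees of larger sets, but when only $C$ is known their exponent is again $1/(k-1)$. Keevash~\cite{Keevash} showed that, under additional hypotheses, this is also the exact exponent for the random greedy matching.

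\subsection{New results}
Our contribution is a simpler proof of Theorem~\ref{thm:kkmo}. It uses no earlier result on matchings and no concentration inequality. It is most convenient to work with weights. A \emph{$\delta$-fractional matching} is an assignment $x$ of non-negative weights to the edges such that the edges through any vertex weigh at most $1$ in total, and the edges through any two distinct vertices weigh at most $\delta$. We write $|x|$ for the total weight.

\begin{theorem}\label{thm:main}
Let $k\ge4$, $0<\delta\le1$ and $\xi\ge0$. Suppose that an $N$-vertex $k$-uniform hypergraph $H$ has a $\delta$-fractional matching $x$ with $k|x|\ge(1-\xi)N$. Then some matching of $H$ misses only $O((\xi+\delta^{\alpha})N)$ vertices, where the implicit constant depends only on $k$.
\end{theorem}

\subsection{Corollaries}
Giving every edge the weight $1/D$ yields a bound for almost regular hypergraphs.

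\begin{corollary}\label{cor:regular}
Let $k\ge4$, $0<C\le D$ and $\xi\ge0$. If an $N$-vertex $k$-uniform hypergraph has codegree at most $C$ and all its degrees lie in $[(1-\xi)D,D]$, then it has a matching that misses only $O\bigl(\xi N+N(D/C)^{-1/(k-1)-\eta_0}\bigr)$ vertices.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:kkmo}]
Apply Corollary~\ref{cor:regular} with $\xi=0$. Since $D/C\ge\exp(\gamma\log^\mu N)$, the implicit constant is smaller than $(D/C)^{\eta_0-\eta}$ once $N$ is large.
\end{proof}

A supplement to Theorem~\ref{thm:kkmo}, given in~\cite[Theorem 7.1]{KKMO}, controls the uncovered vertices in many prescribed sets simultaneously and is used there to bound the chromatic index. We do not reprove that supplement.

\subsection{Organisation of the paper}
Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:prelim} contains two elementary lemmas. Section~\ref{sec:outline} describes the method and its sources. In Section~\ref{sec:nibble} we construct a first matching, and in Section~\ref{sec:stars} we enlarge it to prove Theorem~\ref{thm:main}.

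\section{Notation}\label{sec:notation}

Hypergraphs are finite and may have repeated edges, which are regarded as distinct. The largest number of edges in a matching of $G$ is $\nu(G)$, and $V(M)$ is the set of vertices covered by a matching $M$. We put $a_+:=\max\{a,0\}$. Implicit constants depend only on the uniformity.

A \emph{weighting} of $G$ is a function $z\colon E(G)\to[0,\infty)$. For $S\subseteq V(G)$ let $z(S):=\sum_{e\supseteq S}z_e$, which we shorten to $z(v)$ and $z(uv)$ for a vertex and for a pair of distinct vertices. The extent to which $z$ fails to be a $\delta$-fractional matching is measured by its \emph{excess}
\[
\exc_\delta(z):=\sum_{v}(z(v)-1)_+ +\sum_{\{u,v\}}(z(uv)-\delta)_+.
\]

\section{Preliminaries}\label{sec:prelim}

\subsection{Trimming a weighting}
Given a weighting $z$ and $\delta>0$, the \emph{$\delta$-trimming} of $z$ is the weighting $y$ defined by
\[
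y_e:=z_e\Big/\max\Bigl\{1,\ \max_{v\in e}z(v),\ \max_{\{u,v\}\subseteq e}z(uv)/\delta\Bigr\}.
\]

\begin{lemma}\label{lem:trim}
The $\delta$-trimming $y$ of $z$ is a $\delta$-fractional matching with $y\le z$ and $|y|\ge|z|-\exc_\delta(z)$.
\end{lemma}

\begin{proof}
Only the last inequality needs proof. If $y_e<z_e$, charge the loss $z_e-y_e$ to a vertex or pair attaining the maximum. A vertex $v$ is charged only if $z(v)>1$, and then at most $z(v)(1-1/z(v))=z(v)-1$ in total. In the same way, a pair is charged at most $(z(uv)-\delta)_+$.
\end{proof}

\subsection{Degrees in an almost independent set}
The next lemma supplies all the degree estimates that we need.

\begin{lemma}\label{lem:degree}
Let $x$ be a $\delta$-fractional matching of an $r$-uniform hypergraph $G$, and let $0<p\le1$ satisfy $\eps:=\delta p^{1-r}\le1$. Let $U\subseteq V(G)$ be a random set such that
\begin{equation}\label{eq:indep}
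p^{|S|}\le\Prob(S\subseteq U)\le\exp\Bigl(\tbinom{|S|}2\eps\Bigr)p^{|S|}\qquad\text{for all }S\subseteq V(G).
\end{equation}
For $v\in V(G)$ and $1\le j\le r-1$, define
\[
L_j(v):=p^{-j}\binom{r-1}{j}^{-1}\sum_{e\ni v}x_e\binom{|(e\setminus\{v\})\cap U|}{j}.
\]
Then $\E L_j(v)\ge x(v)$ and $\E(L_j(v)-1)_+=O(\sqrt\eps\,x(v))$. Both bounds also hold conditionally on $v\in U$.
\end{lemma}

\begin{proof}
By~\eqref{eq:indep} we have $\Prob(v\in U)=p$. So, with or without the conditioning, each $S\subseteq V(G)\setminus\{v\}$ with $|S|\le2r$ lies in $U$ with probability between $p^{|S|}$ and $(1+O(\eps))p^{|S|}$.

Write $L:=L_j(v)$ and $b:=x(v)\le1$. For each $j$-set $A\subseteq V(G)\setminus\{v\}$ put $w_A:=x(A\cup\{v\})/\binom{r-1}j$, so that $L=p^{-j}\sum_{A\subseteq U}w_A$. The $w_A$ sum to $b$, and those with $A$ containing a given vertex $u$ sum to at most $x(uv)\le\delta$. Hence $\E L\ge b$ and
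\[
\E L^2\le(1+O(\eps))\sum_{A,B}w_Aw_B\,p^{-|A\cap B|}\le(1+O(\eps))\bigl(b^2+bj\delta p^{-j}\bigr)=b^2+O(\eps b).
\]
It follows that $\E L^2=O(b)$ and $\E(L-b)^2\le\E L^2-b^2=O(\eps b)$. Since $(L-1)_+\le L\,|L-b|$, the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{An outline of the method}\label{sec:outline}

The plan is that of~\cite{KKMO}. We first find a matching $M$ with a leftover $U$ of density $p$, stopping while $\eps=\delta p^{1-k}$ is still small. We then look for \emph{augmenting stars}, each of which replaces one edge of $M$ by $k$ edges whose other vertices lie in $U$. A second nibble, in a hypergraph whose edges are these stars, covers most of $U$. The two stages lose proportions of order $p\sqrt\eps$ and $p(p\eps)^{1/(k(k-1))}$ of the vertices, and balancing these gives the exponent $\alpha$. The stars, the three-edge paths that govern their codegrees, and this balance all come from~\cite{KKMO}. The simplification lies in two places.

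\medskip\noindent\textbf{The process.}
At each moment we select edges at rates given by a fractional matching of the surviving hypergraph, and we discard vertices so that each surviving vertex disappears at rate exactly~$1$. Whichever fractional matching is used, two vertices disappear together at a rate equal to its weight on that pair. This gives~\eqref{eq:indep} directly, \emph{before anything is known about the degrees}. Lemma~\ref{lem:degree} then shows that few vertices were discarded. Thus no good event has to be maintained during the process, and no error is fed back into it.

\medskip\noindent\textbf{The stars.}
We put weights on the stars, normalised separately at each vertex of the central edge. We then bound only the \emph{expected} excess of these weights, using the final distribution of $(M,U)$. Trimming takes the place of both the regularisation of the star hypergraph and the reductions to codegree one.

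\medskip
Several ingredients have other precedents. Discarding vertices to equalise survival probabilities is the device of Alon, Kim and Spencer~\cite{AKS}, and the fractional setting is Kahn's~\cite{Kahn}. Spencer~\cite{Spencer} analysed random packing in continuous time, and MacRury and Ma~\cite{MM} tuned a continuous-time matching process to have exact selection probabilities. Ford, Green, Konyagin, Maynard and Tao~\cite{FGKMT} combined survival probabilities of small sets with second moments in their covering theorem. Gupta~\cite{Gupta} bounded the total loss from trimming in order to avoid a union bound over the vertices.

\section{Finding matchings with an almost independent leftover}\label{sec:nibble}

The aim of this section is the following lemma, which we shall apply twice.

\begin{lemma}[Nibble lemma]\label{lem:nibble}
Let $r\ge4$, let $x$ be a $\delta$-fractional matching of an $r$-uniform hypergraph $G$, and let $0<p\le1$ satisfy $\eps:=\delta p^{1-r}\le1$. Then there are a random matching $M$ of $G$ and a random set $U\subseteq V(G)\setminus V(M)$ with the following properties.
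\begin{itemize}
\item[(N1)] $\Prob(S\subseteq U)\ge p^{|S|}$ for all $S\subseteq V(G)$.
\item[(N2)] For all $F\subseteq E(G)$ and $S\subseteq V(G)$, writing $m:=r|F|+|S|$, we have
\[
\Prob(F\subseteq M,\ S\subseteq U)\le\exp\Bigl(\tbinom m2\eps\Bigr)\,p^{|S|}\prod_{f\in F}x_f.
\]
\item[(N3)] $\E|M|\ge\bigl(1-p-O(p\sqrt\eps)\bigr)|x|$.
\end{itemize}
\end{lemma}

Note that (N1) and the case $F=\emptyset$ of (N2) together give~\eqref{eq:indep}.

\subsection{The process}
For $0\le t\le T:=\log(1/p)$, put $p_t:=\exp(-t)$ and $\eps_t:=\delta p_t^{1-r}$. We define a continuous-time Markov chain $(M_t,U_t)$ starting from $(\emptyset,V(G))$. Given the state at time $t$, let
\[
z_e:=\begin{cases}p_t^{1-r}x_e&\text{if }e\subseteq U_t,\\0&\text{otherwise,}\end{cases}
\]
and let $y$ be the $\eps_t$-trimming of $z$. There are two kinds of transition.
\begin{itemize}
\item Each edge $e\subseteq U_t$ is \emph{selected} at rate $y_e$: it joins $M_t$, and its vertices leave $U_t$.
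\item Each vertex $v\in U_t$ is \emph{discarded} at rate $1-y(v)$: it leaves $U_t$.
\end{itemize}
There are finitely many states, and the rates are non-negative and continuous in $t$. So the chain is well defined, and its probabilities satisfy the forward equations. At all times $M_t$ is a matching that avoids $U_t$. We take $(M,U):=(M_T,U_T)$.

\subsection{Proof of the Nibble lemma}
Suppose that $S\subseteq U_t$. The total rate of the transitions that remove at least one vertex of $S$ is
\[
\sum_{e:\,e\cap S\ne\emptyset}y_e+\sum_{v\in S}(1-y(v))=|S|-\sum_e y_e\,(|e\cap S|-1)_+.
\]
The last sum is at most $\sum_{\{u,v\}\subseteq S}y(uv)$. Therefore
\begin{equation}\label{eq:rate}
S\text{ loses a vertex at a rate between }|S|-\tbinom{|S|}2\eps_t\text{ and }|S|.
\end{equation}
We prove (N1) and (N2) at every time $t$, with $p_t$ and $\eps_t$ in place of $p$ and $\eps$.

\medskip\noindent\textbf{Step 1.} \emph{Proof of} (N1).
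By~\eqref{eq:rate} we have $\frac{d}{dt}\Prob(S\subseteq U_t)\ge-|S|\,\Prob(S\subseteq U_t)$, and so $\Prob(S\subseteq U_t)\ge p_t^{|S|}$.

\medskip\noindent\textbf{Step 2.} \emph{Proof of} (N2).
Let $P_{F,S}(t):=\Prob(F\subseteq M_t,\ S\subseteq U_t)$. We may assume that $F$ is a matching avoiding $S$, as otherwise $P_{F,S}=0$. The event in question ceases to hold when $S$ loses a vertex. It can begin to hold only when some $f\in F$ is selected while $F-f\subseteq M_t$ and $S\cup f\subseteq U_t$. Since $y_f\le p_t^{1-r}x_f$, it follows from~\eqref{eq:rate} that
\[
P_{F,S}'\le\Bigl(\tbinom m2\eps_t-|S|\Bigr)P_{F,S}+p_t^{1-r}\sum_{f\in F}x_f\,P_{F-f,\,S\cup f}.
\]
Put $Q_{F,S}:=p_t^{-|S|}\exp\bigl(-\binom m2\eps_t\bigr)P_{F,S}$. The pair $(F-f,S\cup f)$ has the same value of $m$ as $(F,S)$, and $\eps_t'=(r-1)\eps_t\ge\eps_t$. Hence
\[
Q_{F,S}'\le p_t\sum_{f\in F}x_f\,Q_{F-f,\,S\cup f}.
\]
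We have $Q_{\emptyset,S}(0)\le1$, and $Q_{F,S}(0)=0$ if $F\ne\emptyset$. As $(1-p_t)'=p_t$, induction on $|F|$ gives $Q_{F,S}(t)\le(1-p_t)^{|F|}\prod_{f\in F}x_f$, which implies (N2).

\medskip\noindent\textbf{Step 3.} \emph{Proof of} (N3).
By Steps 1 and 2, Lemma~\ref{lem:degree} applies to $U_t$ with parameters $p_t$ and $\eps_t$. We have $z(v)=L_{r-1}(v)$ if $v\in U_t$, and $z(v)=0$ otherwise. The conditional form of that lemma therefore gives $\E(z(v)-1)_+=O(p_t\sqrt{\eps_t}\,x(v))$. Moreover, $z(uv)\le\eps_t$ for every pair, and $\E|z|\ge p_t|x|$ by Step 1. Using Lemma~\ref{lem:trim} and $\sum_vx(v)=r|x|$, we obtain
\[
\frac d{dt}\E|M_t|=\E|y|\ge\E|z|-\sum_v\E(z(v)-1)_+\ge\bigl(p_t-O(p_t\sqrt{\eps_t})\bigr)|x|.
\]
Now integrate. We have $\int_0^Tp_t\,dt=1-p$ and, because $r\ge4$,
\[
\int_0^Tp_t\sqrt{\eps_t}\,dt=\sqrt\delta\int_0^T\exp\Bigl(\frac{r-3}2\,t\Bigr)dt\le\frac2{r-3}\,p\sqrt\eps.
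\]
This proves (N3), and with it Lemma~\ref{lem:nibble}.\qed

\medskip
The second application of the lemma takes the following form. For constant weights it already contains the bounds of~\cite{AKS,Vu} quoted in the introduction.

\begin{corollary}\label{cor:round}
Let $r\ge4$ and $\delta>0$. Every weighting $z$ of an $r$-uniform hypergraph $G$ satisfies
\[
\nu(G)\ge|z|-\exc_\delta(z)-O\bigl(\delta^{1/(r-1)}|z|\bigr).
\]
\end{corollary}

\begin{proof}
This is trivial if $\delta\ge1$. Otherwise apply (N3) to the $\delta$-trimming of $z$ with $p=\delta^{1/(r-1)}$, and use Lemma~\ref{lem:trim}.
\end{proof}

\section{Enlarging the matching with weighted augmenting stars}\label{sec:stars}

In this section we prove Theorem~\ref{thm:main}. Put
\[
s:=k(k-1),\qquad\rho:=\delta^{1/(k^3-2k^2-k+4)},\qquad p:=\rho^{s-2},\qquad\eps:=\rho^2.
\]
Since $(k-1)(s-2)+2=k^3-2k^2-k+4$, we have
\begin{equation}\label{eq:param}
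\eps=\delta p^{1-k},\qquad\sqrt\eps=(p\eps)^{1/s}=\rho,\qquad p\le\eps\le\rho\le1,\qquad p\rho=\delta^\alpha.
\end{equation}
Let $(M,U)$ be given by Lemma~\ref{lem:nibble} for $H$, $x$ and $p$, and let $L_j(v)$ be as in Lemma~\ref{lem:degree}. Write $\hat x:=p^{1-k}x$, so that $\hat x(uv)\le\eps$ for every pair of vertices.

\subsection{The weighted hypergraph of stars}
A \emph{leaf at} $a\in V(M)$ is an edge $e$ of $H$ with $e\setminus U=\{a\}$. The leaves at $a$ have total $\hat x$-weight $L_{k-1}(a)$. For such a leaf, and for any vertex $v$ of $H$, define
\[
\lambda_e:=\frac{\hat x_e}{\max\{1,L_{k-1}(a)\}}\qquad\text{and}\qquad\ell(v):=\min\{1,L_{k-1}(v)\}.
\]
Thus $\lambda_e\le\hat x_e$, and the leaves at $a$ have total $\lambda$-weight $\ell(a)\le1$.

A \emph{star} consists of a \emph{centre} $f\in M$ together with pairwise disjoint leaves $e_a$, one at each $a\in f$. Let $G$ be the $(s+1)$-uniform hypergraph on $M\cup U$ which has, for each star, one edge $\{f\}\cup\bigcup_{a\in f}(e_a\setminus\{a\})$. Given a matching of $G$, we can replace the centre of each of its stars by the $k$ leaves, and the result is a matching of $H$. So in every outcome
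\begin{equation}\label{eq:augment}
\nu(H)\ge|M|+(k-1)\nu(G).
\end{equation}
Define a weighting $z$ of $G$ by giving each star the weight $\theta\prod_{a\in f}\lambda_{e_a}$, where $\theta:=p/(k-1)$. A leaf determines the centre of any star that uses it. Summing over the choices of the remaining leaves, we see that
\begin{equation}\label{eq:marginal}
\parbox{.82\textwidth}{the stars with a given centre weigh at most $\theta$ in total, those using a given leaf $e$ weigh at most $\theta\hat x_e$, and those using two given leaves $e,e'$ weigh at most $\theta\hat x_e\hat x_{e'}$.}
\end{equation}

\subsection{Estimating the weight and the excess}
The following three claims provide the input for Corollary~\ref{cor:round}.

\begin{claim}\label{cl:total}
$(k-1)\E|z|\ge p\,\E|M|-p\xi N-O(p\rho N)$.
\end{claim}

\begin{proof}
Fix $f\in M$. The sum of $\prod_{a\in f}\lambda_{e_a}$ over all choices of leaves, disjoint or not, is $\prod_{a\in f}\ell(a)\ge1-\sum_{a\in f}(1-\ell(a))$. Given a leaf at $a$, the leaves at another vertex of $f$ that meet it have $\lambda$-weight at most $(k-1)\eps$. So the choices that are not pairwise disjoint contribute $O(\eps)$. Summing over $f\in M$ gives
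\[
|z|\ge\theta\Bigl(|M|-\sum_{v\in V(H)}(1-\ell(v))-O(\eps N)\Bigr).
\]
By Lemma~\ref{lem:degree}, $\E\ell(v)=\E L_{k-1}(v)-\E(L_{k-1}(v)-1)_+\ge x(v)-O(\rho)$. The claim follows because $\sum_v(1-x(v))=N-k|x|\le\xi N$.
\end{proof}

\begin{claim}\label{cl:vertices}
$\E\sum_{v\in V(G)}(z(v)-1)_+=O(p\rho N)$.
\end{claim}

\begin{proof}
By~\eqref{eq:marginal}, $z(f)\le\theta\le1$ for each $f\in M$. Now let $u\in U$. A leaf containing $u$ has exactly $k-2$ other vertices in $U$, so~\eqref{eq:marginal} gives
\[
z(u)\le\frac{p^{2-k}}{k-1}\sum_{e\ni u:\ e\text{ is a leaf}}x_e\le L_{k-2}(u).
\]
Each vertex of $H$ lies in $U$ with probability $p$. By the conditional form of Lemma~\ref{lem:degree}, its expected contribution is therefore $O(p\rho)$.
\end{proof}

\begin{claim}\label{cl:pairs}
$\E\sum_{\{u,v\}\subseteq V(G)}(z(uv)-2p\eps)_+=O(p\eps N)$.
\end{claim}

\begin{proof}
No star has two centres. If $f\in M$ and $u\in U$, then $z(fu)\le\theta\sum_{a\in f}\hat x(au)\le2p\eps$ by~\eqref{eq:marginal}. So only pairs inside $U$ contribute.

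A \emph{path} is a triple $\pi=(e,f,e')$ of edges of $H$ with $e\cap e'=\emptyset$ and $|e\cap f|=|e'\cap f|=1$. Put $x_\pi:=x_ex_fx_{e'}$. For distinct $u,v\in V(H)$, let $\mathcal P_{uv}$ be the set of paths with $u\in e\setminus f$ and $v\in e'\setminus f$. Then
\begin{equation}\label{eq:paths}
\sum_\pi x_\pi\le k^2|x|\le kN\qquad\text{and}\qquad\sum_{\pi\in\mathcal P_{uv}}x_\pi\le1\cdot k\cdot k\delta,
\end{equation}
where for the first bound we choose $f$ first, and for the second we choose $e$, $f$ and $e'$ in turn. Call $\pi$ \emph{active} if $f\in M$ and $(e\cup e')\setminus f\subseteq U$. Let $X_\pi:=\hat x_e\hat x_{e'}$ if $\pi$ is active and $X_\pi:=0$ otherwise, and let $Y_{uv}:=\sum_{\pi\in\mathcal P_{uv}}X_\pi$.

A star containing $u,v\in U$ has them either in one leaf or in two leaves. Hence~\eqref{eq:marginal} gives $z(uv)\le\theta\eps+\theta Y_{uv}$, and so
\[
(z(uv)-2p\eps)_+\le p\,(Y_{uv}-\eps)_+\le p\,Y_{uv}^2/\eps.
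\]
It now suffices to prove that
\begin{equation}\label{eq:goal}
\E[X_\pi Y_{uv}]=O(\eps^2x_\pi)\qquad\text{whenever }\pi\in\mathcal P_{uv}.
\end{equation}
Indeed, each path lies in $(k-1)^2$ of the sets $\mathcal P_{uv}$, so \eqref{eq:goal} and~\eqref{eq:paths} give $\sum_{u\ne v}\E Y_{uv}^2=O(\eps^2N)$.

Fix $\pi=(e,f,e')\in\mathcal P_{uv}$ and let $Z:=(e\cup f\cup e')\setminus\{u,v\}$. We divide the paths $\tau=(g,h,g')\in\mathcal P_{uv}$ into two classes.

First consider those for which $g$ or $g'$ meets $Z$. The edges $g\ni u$ that meet $Z$ have $\hat x$-weight at most $3k\eps$. If $\tau$ is active, then $g$ is a leaf and so determines $h\in M$. The edges $g'\ni v$ that meet $h$ then have $\hat x$-weight at most $k\eps$. The same holds with $g$ and $g'$ interchanged. So in every outcome this class contributes at most $6k^2\eps^2$ to $Y_{uv}$. Since $\E X_\pi=O(x_\pi)$ by (N2), it contributes $O(\eps^2x_\pi)$ to~\eqref{eq:goal}.

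Now suppose that $g$ and $g'$ both avoid $Z$. Then $h\ne f$, because $g$ meets $h$ but not $f$. Also, the $(2k-2)$-sets $(e\cup e')\setminus f$ and $(g\cup g')\setminus h$ have only $u$ and $v$ in common. By (N2), both $\pi$ and $\tau$ are active with probability $O(x_fx_hp^{4k-6})$, and so $\E[X_\pi X_\tau]=O(p^{-2}x_\pi x_\tau)$. By~\eqref{eq:paths}, this class contributes $O(p^{-2}\delta x_\pi)$ to~\eqref{eq:goal}. Finally, $p^{-2}\delta=p^{k-3}\eps\le\eps^2$ by~\eqref{eq:param}. This proves~\eqref{eq:goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
For each outcome of $(M,U)$, apply Corollary~\ref{cor:round} to $G$ and $z$, with $s+1$ and $2p\eps$ in the roles of $r$ and $\delta$. We have $|z|\le pN$ by~\eqref{eq:marginal} and $(2p\eps)^{1/s}\le2\rho$ by~\eqref{eq:param}. Together with Claims~\ref{cl:vertices} and~\ref{cl:pairs}, this gives
\[
\E\nu(G)\ge\E|z|-O(p\rho N).
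\]
Take expectations in~\eqref{eq:augment}, and use first Claim~\ref{cl:total} and then (N3). We obtain
\[
\nu(H)\ge(1+p)\E|M|-p\xi N-O(p\rho N)\ge(1-p^2)|x|-p\xi N-O(p\rho N).
\]
Since $k|x|\ge(1-\xi)N$ and $p^2\le p\rho=\delta^\alpha$, a largest matching of $H$ misses
\[
N-k\nu(H)\le(1+kp)\xi N+O(\delta^\alpha N)
\]
vertices, as required.\qed

\end{document}
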